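\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\calL}{\mathscr{L}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MReg}{\mathrm{MR}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[Maximal regularity by averaging]{Maximal regularity with measurable
dependence on time: a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gallarati and Veraar on weighted
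maximal $L^p$-regularity for evolution equations whose operators are only
measurable in time. The fundamental theorem of calculus expresses the maximal
regularity operator as an integral of time averages, and one randomization
estimates this integral. No contour representation, square function estimate,
duality or cotype assumption is needed. The same argument proves their theorem
on singular integrals with operator-valued kernels.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{equation}\label{eq:Cauchy}
\begin{aligned}
u'(t)+A(t)u(t)&=f(t),\quad t\in(0,\tau),\\
u(0)&=x,
\end{aligned}
\end{equation}
and with its counterpart on the whole line. The operators $A(t)$ act in a
complex Banach space $X_0$. Their common domain $X_1$ is a Banach space which
embeds densely and continuously in $X_0$. One speaks of maximal
$L^p$-regularity if, for $x=0$, both $u'$ and $Au$ belong to $L^p$ whenever $f$
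does.

For constant $A$ on a UMD space, Weis \cite{Weis} characterized this property
by $\Rr$-boundedness of resolvents. Continuous dependence on time can be
handled by perturbation (see \cite{PS}). Gallarati and Veraar \cite{GV} found a
sufficient condition which allows $A$ to be merely measurable. They assume that
$A(t)-A_0$ generates an evolution system $T(t,s)$ commuting with a fixed
operator $A_0$, that $A_0$ has a bounded $H^\infty$-calculus, and that certain
integral operators built from $T$ are $\Rr$-bounded. Their main result,
\cite[Theorem 4.9]{GV}, then gives maximal regularity with $A_p$-weights. It is
applied to parabolic equations and systems in \cite{GV,GV2}, and its
$\Rr$-boundedness hypothesis is studied in \cite{GLV,Lorist}.

The proof in \cite{GV} represents the kernel by a Poisson formula on the
boundary of a sector. It then uses duality of $\gamma$-radonifying operators,
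the $\gamma$-multiplier theorem, and square function estimates for $A_0$ and
its moon dual. Another route to the main estimate is the operator-valued
functional calculus of Kalton and Weis \cite[Theorem 4.4]{KalW}. For stochastic
convolutions, a simplification by functional calculus is given in
\cite[Section 7]{NVWsurvey}. This route moves the work into the Kalton--Weis
theorem, whose proof needs a calculus for operator-valued holomorphic functions
and a contour formula with fractional powers. The recent short proof of the
related sum theorem by Haak and Kunstmann \cite{HK} uses such a contour formula
together with $\gamma$-square functions.

Our main result, Theorem \ref{thm:main}, is \cite[Theorem 4.9]{GV} with two
hypotheses relaxed, and its proof uses none of these tools. Suppose for the
moment that $T$ is bounded, and put $L=\lambda+A_0$ with $\lambda>0$. The
elementary identity $Le^{-rL}=\int_r^\infty L^2e^{-\rho L}\,d\rho$ shows that
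the solution of $u'+(\lambda+A)u=f$ satisfies
\begin{equation}\label{eq:idea}
Lu=\int_0^\infty \psi(\rho L)\,J_\rho\,\psi(\rho L)f\,\frac{d\rho}{\rho},
\qquad
J_\rho f(t)=\frac1\rho\int_{t-\rho}^tT(t,s)f(s)\,ds,
\end{equation}
where $\psi(z)=ze^{-z/2}$. The averages $J_\rho$ are $\Rr$-bounded by
hypothesis. Signed sums of the operators $\psi(2^n\rho L)$, $n\in\Z$, are
bounded by the scalar $H^\infty$-calculus. Inserting random signs combines
these two facts into the estimate $\|Lu\|\le C\|f\|$. Since $\lambda$ has been
absorbed in $L$, this controls $\lambda u$ and $A_0u$ at the same time.

Both ingredients have precedents. Van Neerven, Veraar and Weis
\cite[Section 3]{NVW} write \emph{scalar} convolution kernels as superpositions
of averages in order to verify $\Rr$-boundedness. The dyadic splitting and the
use of random signs are due to Kalton and Weis \cite[Sections 3 and 4]{KalW},
and we reprove the few lines that we need. The fundamental theorem of calculus
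also appears, together with square functions, in the recent work \cite{New} on
stochastic maximal regularity. Our contribution is to apply the superposition
to the \emph{operator-valued} kernel itself. This produces \eqref{eq:idea},
to which the random signs apply directly.

For Hilbert spaces, Theorem \ref{thm:main} yields the following statement,
which is \cite[Theorem 1.1]{GV}. Evolution systems are defined in Section
\ref{ss:evol}.

\begin{theorem}\label{thm:Hilbert}
Let $X_0$ be a Hilbert space, $\tau\in(0,\infty)$ and $p\in(1,\infty)$. Let
$A:(0,\tau)\to\calL(X_1,X_0)$ be strongly measurable, with graph norms
uniformly equivalent to the norm of $X_1$. Suppose that $D(A_0)=X_1$ and that
$-A_0$ generates an analytic $C_0$-semigroup which is contractive on a sector.
Suppose also that $A(\cdot)-A_0$ has an evolution system
$(T(t,s))_{0\le s\le t\le\tau}$ commuting with this semigroup. Put
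$X_p=(X_0,X_1)_{1-\frac1p,p}$. Then for all $f\in L^p(0,\tau;X_0)$ and
$x\in X_p$, problem \eqref{eq:Cauchy} has a unique solution
\[
u\in W^{1,p}(0,\tau;X_0)\cap L^p(0,\tau;X_1)\cap C([0,\tau];X_p).
\]
Its norm in this space is at most $C(\|f\|_{L^p(0,\tau;X_0)}+\|x\|_{X_p})$,
with $C$ independent of $f$ and $x$.
\end{theorem}

\medskip

\textbf{Overview.}
Section \ref{sec:prelim} fixes the terminology. Section \ref{sec:sing} contains
the estimate for integrals such as \eqref{eq:idea}, followed by a new proof of
the singular integral theorem \cite[Theorem 3.4]{GV}. Theorems \ref{thm:main}
and \ref{thm:Hilbert} are proved in Section \ref{sec:maxreg}. A reader
interested only in the main result may skip Sections \ref{ss:sing} and
\ref{ss:initial}. No result of \cite{GV} is used in any proof.

\medskip

\textbf{Notation.}
The bounded operators from $X$ to $Z$ form the space $\calL(X,Z)$. An operator
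on $X$ also acts pointwise, with the same norm, on $X$-valued functions. The
value of $C$ may change between occurrences.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weights}

Throughout, either $p=1$ and $v\equiv1$, or $p\in(1,\infty)$ and $v\in A_p$.
The latter means that $v>0$ a.e.\ on $\R$ and
\[
[v]_{A_p}=\sup_I\frac{v(I)}{|I|}
\Big(\frac1{|I|}\int_Iv^{-\frac1{p-1}}\,dt\Big)^{p-1}<\infty,
\qquad v(I)=\int_Iv\,dt,
\]
where $I$ runs through the bounded intervals. By H\"older's inequality,
$L^p(\R,v;X)$ embeds in $L^1_{\rm loc}(\R;X)$, and
$v(I)\le2^p[v]_{A_p}v(E)$ if $E$ is one half of $I$. Taking $I=(-2r,0)$ and
$E=(-2r,-r)$ with $r\to\infty$ shows that $v((-\infty,0))$ cannot be finite.
Consequently,
\begin{equation}\label{eq:liminf}
\liminf_{s\to-\infty}\|g(s)\|=0\quad\text{for every continuous }
g\in L^p(\R,v;X).
\end{equation}

\subsection{$\Rr$-boundedness and averages}

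Let $(r_n)$ be independent random signs, each equal to $\pm1$ with probability
$\frac12$. A family $\mathscr J\subseteq\calL(Y)$ is \emph{$\Rr$-bounded} if
\[
\Big(\E\Big\|\sum_nr_nJ_ny_n\Big\|^2\Big)^{1/2}
\le C\Big(\E\Big\|\sum_nr_ny_n\Big\|^2\Big)^{1/2}
\]
for all finite choices of $J_n\in\mathscr J$ and $y_n\in Y$. The best constant
is $\Rr(\mathscr J)$.

Let $T:\{(t,s)\in\R^2:t\ne s\}\to\calL(X)$ be uniformly bounded and strongly
measurable. Its \emph{averages} are the operators
\begin{equation}\label{eq:J}
J_\rho f(t)=\frac1\rho\int_{|t-s|<\rho}\sgn(t-s)\,T(t,s)f(s)\,ds,\qquad\rho>0.
\end{equation}
If $T(t,s)=0$ for $t<s$, these are the one-sided averages in \eqref{eq:idea}.

\begin{remark}\label{rem:K}
Let $M$ be the Hardy--Littlewood maximal operator, and let $\calK$ consist of
the $k\in L^1(\R)$ with $|k|*g\le Mg$ for all simple $g\ge0$. The hypothesis in
\cite{GV} is that the operators $I_{kT}f(t)=\int_\R k(t-s)T(t,s)f(s)\,ds$,
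$k\in\calK$, are $\Rr$-bounded. It implies that the averages are
$\Rr$-bounded, because $J_\rho=2I_{kT}$ for
$k=(2\rho)^{-1}\one_{(-\rho,\rho)}\sgn\in\calK$.
\end{remark}

\subsection{The $H^\infty$-calculus}

We refer to \cite{Haase,KW} for the definition and the algebraic rules of the
calculus. Let $\Sigma_\sigma=\{z\ne0:|\arg z|<\sigma\}$ with
$\sigma\in(0,\pi)$. Let $H^\infty_0(\Sigma_\sigma)$ be the space of holomorphic
functions on $\Sigma_\sigma$ with $|\phi(z)|\le C\min\{|z|^\delta,|z|^{-\delta}\}$
for some $\delta\in(0,1]$. Sectorial operators are taken to be injective, with
dense domain and range. A sectorial operator $L$ of angle $<\sigma$ has a
\emph{bounded $H^\infty(\Sigma_\sigma)$-calculus with constant $C_L$} if the
homomorphism $\phi\mapsto\phi(L)$ satisfies
\[
\|\phi(L)\|\le C_L\|\phi\|_\infty,\qquad\phi\in H^\infty(\Sigma_\sigma).
\]
If $\sigma<\pi/2$, the function $z^ke^{-rz}$ corresponds to $L^ke^{-rL}$. For
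$\mu>0$ we have $\phi(\mu+L)=\phi(\mu+\cdot)(L)$ and
$\mu+\Sigma_\sigma\subseteq\Sigma_\sigma$. Hence $\mu+L$ has a bounded calculus
with the same constant.

For $\phi\in H^\infty_0(\Sigma_\sigma)$, comparison with two geometric series
gives
\[
c(\phi):=\sup_{z\in\Sigma_\sigma}\sum_{n\in\Z}|\phi(2^nz)|<\infty.
\]
Applying the calculus to $\sum_{n\in F}\varepsilon_n\phi(2^n\rho z)$ we obtain,
as in \cite[Lemma 4.1]{KalW},
\begin{equation}\label{eq:signs}
\Big\|\sum_{n\in F}\varepsilon_n\phi(2^n\rho L)\Big\|\le C_L\,c(\phi)
\end{equation}
for all finite $F\subseteq\Z$, all $\varepsilon_n=\pm1$ and all $\rho>0$.

\section{Integrals of averages and singular integrals}\label{sec:sing}

\subsection{Assumptions}

In this section $X$ is any Banach space and $Y=L^p(\R,v;X)$.
\begin{enumerate}
\item[(H1)] For $j=0,1$, the operator $L_j$ on $X$ has a bounded
$H^\infty(\Sigma_{\sigma_j})$-calculus.
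\item[(H2)] The function $T$ is uniformly bounded and strongly measurable, and
the family $\mathscr J=\{J_\rho:\rho>0\}$ of its averages \eqref{eq:J} is
$\Rr$-bounded on $Y$.
\end{enumerate}

\subsection{The basic estimate}

\begin{proposition}\label{prop:basic}
Assume \textup{(H1)} and \textup{(H2)}, and let
$\phi_j\in H^\infty_0(\Sigma_{\sigma_j})$. Let $f\in Y$ be such that
\[
g(t)=\int_0^\infty\big[\phi_0(\rho L_0)J_\rho\phi_1(\rho L_1)f\big](t)\,
\frac{d\rho}\rho
\]
converges absolutely for almost all $t$. Then
\[
\|g\|_Y\le c_0c_1\Rr(\mathscr J)\|f\|_Y,\qquad\text{where }
c_j=C_{L_j}c(\phi_j).
\]
\end{proposition}

\begin{proof}
Write $P_\rho=\phi_0(\rho L_0)$ and $Q_\rho=\phi_1(\rho L_1)$. The integrand is
jointly measurable in $(\rho,t)$ by Fubini's theorem. Fix $N\ge1$, and let all
sums run over $\{-N,\dots,N-1\}$. Since $\E r_mr_n=\delta_{mn}$,
\[
G_\rho:=\sum_nP_{2^n\rho}J_{2^n\rho}Q_{2^n\rho}f
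=\E\Big[\Big(\sum_mr_mP_{2^m\rho}\Big)\sum_nr_nJ_{2^n\rho}Q_{2^n\rho}f\Big].
\]
Using \eqref{eq:signs}, then (H2), and then \eqref{eq:signs} again, we find
\begin{align*}
\|G_\rho\|_Y
&\le c_0\,\E\Big\|\sum_nr_nJ_{2^n\rho}Q_{2^n\rho}f\Big\|_Y\\
&\le c_0\Rr(\mathscr J)\Big(\E\Big\|\sum_nr_nQ_{2^n\rho}f\Big\|_Y^2\Big)^{1/2}
\le c_0c_1\Rr(\mathscr J)\|f\|_Y.
\end{align*}
Splitting $[2^{-N},2^N]$ into dyadic intervals gives
\[
g_N(t):=\int_{2^{-N}}^{2^N}[P_\rho J_\rho Q_\rho f](t)\,\frac{d\rho}\rho
=\int_1^2G_\rho(t)\,\frac{d\rho}\rho .
\]
By Minkowski's inequality, $\|g_N\|_Y\le c_0c_1\Rr(\mathscr J)\|f\|_Y$. As
$g_N\to g$ a.e., Fatou's lemma completes the proof.
\end{proof}

\subsection{The theorem on singular integrals}\label{ss:sing}

By Remark \ref{rem:K}, the next result contains \cite[Theorem 3.4]{GV}. It is
not needed in Section \ref{sec:maxreg}. We give $D=D(L_1)\cap\Ran(L_1)$ the
norm $\|x\|+\|L_1x\|+\|L_1^{-1}x\|$, and we recall that $D$ is dense in $X$.

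\begin{theorem}\label{thm:sing}
Assume \textup{(H1)} and \textup{(H2)}. Let
$\phi_j\in H^\infty_0(\Sigma_{\sigma_j'})$ with $\sigma_j<\sigma_j'<\pi$, and put
\[
K(t,s)=\frac{\phi_0(|t-s|L_0)\,T(t,s)\,\phi_1(|t-s|L_1)}{t-s}.
\]
For $f\in L^p(\R,v;D)$, the integral $I_Kf(t)=\int_\R K(t,s)f(s)\,ds$ converges
absolutely for almost all $t$, and $\|I_Kf\|_Y\le C\|f\|_Y$. Thus $I_K$ extends
to a bounded operator on $Y$.
\end{theorem}

\begin{proof}
By Cauchy's estimates, $\dot\phi_j(z):=z\phi_j'(z)$ belongs to
$H^\infty_0(\Sigma_{\sigma_j})$, and
$\rho\frac{d}{d\rho}\phi_j(\rho L_j)=\dot\phi_j(\rho L_j)$. Put
\[
(\alpha_1,\beta_1)=(\phi_0-\dot\phi_0,\ \phi_1),\qquad
(\alpha_2,\beta_2)=(-\phi_0,\ \dot\phi_1).
\]
For fixed $t\ne s$, the function
$\rho\mapsto\rho^{-1}\phi_0(\rho L_0)T(t,s)\phi_1(\rho L_1)$ vanishes at
infinity. Integrating its derivative over $(|t-s|,\infty)$ gives
\[
K(t,s)=\sgn(t-s)\sum_{i=1}^2\int_{|t-s|}^\infty
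\alpha_i(\rho L_0)T(t,s)\beta_i(\rho L_1)\,\frac{d\rho}{\rho^2}.
\]
Once Fubini's theorem is justified, it follows that
\[
I_Kf(t)=\sum_{i=1}^2\int_0^\infty
\big[\alpha_i(\rho L_0)J_\rho\beta_i(\rho L_1)f\big](t)\,\frac{d\rho}\rho,
\]
and Proposition \ref{prop:basic} applies to both terms.

For the justification, let $\zeta(z)=z(1+z)^{-2}$. Every $x\in D$ can be written
as $x=\zeta(L_1)(2x+L_1x+L_1^{-1}x)$. On $\Sigma_{\sigma_1}$ we have
$|\beta_i(\rho z)\zeta(z)|\le C\min\{\rho^\delta,\rho^{-\delta}\}$ for some
$\delta\in(0,1]$. Hence
$\|\beta_i(\rho L_1)x\|\le C\min\{\rho^\delta,\rho^{-\delta}\}\|x\|_D$. The
double integrals of the norms are therefore at most
\[
C\,M(\|f\|_D)(t)\int_0^\infty\min\{\rho^\delta,\rho^{-\delta}\}\,
\frac{d\rho}\rho .
\]
This is finite a.e., since $M$ is bounded on $L^p(\R,v)$ for $p>1$ and is of
weak type $(1,1)$ (see \cite{Graf}).
\end{proof}

\section{Maximal $L^p$-regularity}\label{sec:maxreg}

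\subsection{Evolution systems}\label{ss:evol}

Let $B:\R\to\calL(X_1,X_0)$ be bounded and strongly measurable. As in
\cite{GV}, an \emph{evolution system for $B$} is a strongly continuous family
$(T(t,s))_{s\le t}$ in $\calL(X_0)$ with the following properties. First,
$T(s,s)=I$ and $T(t,r)T(r,s)=T(t,s)$ for $s\le r\le t$. Second, for $x\in X_1$
the functions $t\mapsto T(t,s)x$ and $s\mapsto T(t,s)x$ belong to
$W^{1,1}(X_0)\cap L^1(X_1)$ on compact intervals, and almost everywhere
\[
\partial_tT(t,s)x=-B(t)T(t,s)x,\qquad\partial_sT(t,s)x=T(t,s)B(s)x.
\]
The same definition is used on subintervals of $\R$. We need the usual product
rule in the following form.

\begin{lemma}\label{lem:product}
Let $V:[a,b]\to\calL(X_0)$ be strongly continuous, and let
$V':[a,b]\to\calL(X_1,X_0)$ be bounded and strongly measurable. Suppose that
$V(t)x=V(a)x+\int_a^tV'(r)x\,dr$ for $x\in X_1$. Then for
$w\in W^{1,1}(a,b;X_0)\cap L^1(a,b;X_1)$ and $t\in[a,b]$,
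\[
V(t)w(t)=V(a)w(a)+\int_a^t\big(V'(r)w(r)+V(r)w'(r)\big)\,dr.
\]
\end{lemma}

\begin{proof}
For $w(t)=t^kx$ with $x\in X_1$, this is the product rule with a scalar factor.
Both sides are continuous in $w\in W^{1,1}(a,b;X_0)\cap L^1(a,b;X_1)$, and
$X_1$-valued polynomials are dense in this space. Indeed, reflection and
mollification reduce the density to the case $w\in C^1([a,b];X_1)$, and then
the Weierstrass theorem applies to $w'$.
\end{proof}

\subsection{Assumptions}

From now on
\[
Y=L^p(\R,v;X_0),\qquad\MReg=W^{1,p}(\R,v;X_0)\cap L^p(\R,v;X_1).
\]
\begin{enumerate}
\item[\textbf{(A)}] The function $A:\R\to\calL(X_1,X_0)$ is strongly
measurable, and $\|x\|_{X_0}+\|A(t)x\|_{X_0}$ is equivalent to $\|x\|_{X_1}$,
uniformly in $t$.
\item[\textbf{(E)}] There is an $A_0\in\calL(X_1,X_0)$ which, as an operator in
$X_0$ with domain $X_1$, has a bounded $H^\infty(\Sigma_\sigma)$-calculus for
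some $\sigma<\pi/2$. There is an evolution system $T$ for $A(\cdot)-A_0$ which
commutes with $e^{-rA_0}$ for all $r\ge0$. For some $\omega\in\R$ it satisfies
$\|T(t,s)\|\le C_Te^{\omega(t-s)}$ for $s\le t$.
\item[\textbf{(R)}] The family $\mathscr J$ of the operators
\[
J_\rho f(t)=\frac1\rho\int_{t-\rho}^te^{-\omega(t-s)}T(t,s)f(s)\,ds,
\qquad\rho>0,
\]
is $\Rr$-bounded on $Y$.
\end{enumerate}
Conditions (A) and (E) are those of \cite{GV}, except that $X_0$ is not assumed
to have finite cotype. Condition (R) follows from condition (Rbdd) of
\cite{GV} by Remark \ref{rem:K}.

\subsection{The main result}

\begin{theorem}\label{thm:main}
Assume \textup{(A)}, \textup{(E)} and \textup{(R)}. For every $\lambda>\omega$
and $f\in Y$ there is a unique $u\in\MReg$ such that
\begin{equation}\label{eq:line}
u'(t)+(\lambda+A(t))u(t)=f(t)\quad\text{for almost all }t\in\R.
\end{equation}
With a constant $C$ independent of $\lambda$ and $f$, it satisfies
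\begin{align}
(\lambda-\omega)\|u\|_Y+\|A_0u\|_Y&\le C\|f\|_Y,\label{eq:est1}\\
\|u'\|_Y&\le C\,\frac{\lambda-\omega+1}{\lambda-\omega}\,\|f\|_Y.\label{eq:est2}
\end{align}
\end{theorem}

\begin{proof}
Put $\mu=\lambda-\omega>0$ and
\[
L=\mu+A_0,\qquad B(t)=A(t)-A_0+\omega,\qquad U(t,s)=e^{-\omega(t-s)}T(t,s).
\]
Then $\lambda+A(t)=L+B(t)$, and $U$ is a bounded evolution system for $B$.
Extended by zero to $t<s$, it has the averages $J_\rho$ of (R). The operator
$L$ is an isomorphism from $X_1$ onto $X_0$, and it has a bounded
$H^\infty(\Sigma_\sigma)$-calculus with constant $C_{A_0}$.

Since $U(t,s)$ commutes with the semigroup, it leaves $X_1$ invariant and
commutes with $L$. Hence both $U(t,s)$ and
\[
S(t,s):=U(t,s)e^{-(t-s)L}=e^{-(t-s)L}U(t,s)
\]
are uniformly bounded and strongly continuous on $X_0$ and on $X_1$.

\medskip

{\em Step 1: Existence for regular data.}
For $x\in X_1$, Lemma \ref{lem:product} with $V(t)=U(t,s)$ and
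$w(t)=e^{-(t-s)L}x$ gives
\begin{equation}\label{eq:S}
S(t,s)x=x-\int_s^t(L+B(r))S(r,s)x\,dr.
\end{equation}
Let $f\in C_c(\R;X_1)$, and define $u\in C(\R;X_1)$ by
\[
u(t)=\int_{-\infty}^tS(t,s)f(s)\,ds.
\]
Take $x=f(s)$ in \eqref{eq:S} and integrate over $s<t$. By Fubini's theorem,
\[
u(t)=\int_{-\infty}^t\big(f(r)-(L+B(r))u(r)\big)\,dr.
\]
Thus $u$ solves \eqref{eq:line}.

\medskip

{\em Step 2: The estimates.}
Let $f$ and $u$ be as in Step 1, and let
$\psi(z)=ze^{-z/2}\in H^\infty_0(\Sigma_\sigma)$. From
$Le^{-rL}=\int_r^\infty L^2e^{-\rho L}\,d\rho$ we obtain, for every $t$,
\begin{align*}
Lu(t)&=\int_{-\infty}^t\int_{t-s}^\infty L^2e^{-\rho L}U(t,s)f(s)\,d\rho\,ds\\
&=\int_0^\infty L^2e^{-\rho L}\int_{t-\rho}^tU(t,s)f(s)\,ds\,d\rho
=\int_0^\infty\big[\psi(\rho L)J_\rho\psi(\rho L)f\big](t)\,\frac{d\rho}\rho .
\end{align*}
The double integral converges absolutely. Indeed, its integrand
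$Le^{-\rho L}U(t,s)Lf(s)$ has norm at most
$C\rho^{-1}e^{-\mu\rho/2}\|Lf\|_\infty$, and $s$ ranges over an interval of
length $\rho$. Proposition \ref{prop:basic} with $L_0=L_1=L$ and
$\phi_0=\phi_1=\psi$ now gives
\[
\|Lu\|_Y\le C_{A_0}^2c(\psi)^2\Rr(\mathscr J)\|f\|_Y.
\]
The functions $\mu/(\mu+z)$ and $z/(\mu+z)$ have modulus at most $1$ on
$\Sigma_\sigma$. Therefore $\mu\|x\|+\|A_0x\|\le2C_{A_0}\|Lx\|$ for $x\in X_1$,
and \eqref{eq:est1} follows with
\begin{equation}\label{eq:constant}
C=2C_{A_0}^3c(\psi)^2\Rr(\mathscr J).
\end{equation}
As $A_0$ is closed, its graph norm is equivalent to the norm of $X_1$. Hence
(A) and \eqref{eq:line} give
\[
\|u'\|_Y\le\|f\|_Y+(\mu+|\omega|)\|u\|_Y+C\big(\|u\|_Y+\|A_0u\|_Y\big).
\]
Together with \eqref{eq:est1}, this proves \eqref{eq:est2}.

\medskip

{\em Step 3: Existence for general data.}
The space $C_c(\R;X_1)$ is dense in $Y$. By Step 2, the linear map $f\mapsto u$
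extends to a bounded operator from $Y$ into the Banach space $\MReg$. Since
$u\mapsto u'+(\lambda+A)u$ is bounded from $\MReg$ into $Y$, the equation and
both estimates pass to the limit.

\medskip

{\em Step 4: Uniqueness.}
Let $w\in W^{1,1}(a,t;X_0)\cap L^1(a,t;X_1)$ satisfy $w'+(L+B)w=0$ on a bounded
interval $(a,t)$. The function $g(s)=U(t,s)w(s)$ belongs to $L^1(a,t;X_1)$, and
by Lemma \ref{lem:product},
\[
g'(s)=U(t,s)\big(B(s)w(s)+w'(s)\big)=-Lg(s).
\]
A second application of the lemma shows that $s\mapsto e^{-(t-s)L}g(s)$ is
constant. Comparing its values at $t$ and $a$ gives
\begin{equation}\label{eq:hom}
w(t)=S(t,a)w(a).
\end{equation}
Now let $w\in\MReg$ solve the homogeneous equation on $(-\infty,t)$. Then
$\|w(t)\|\le C\|w(a)\|$ for all $a<t$, so $w(t)=0$ by \eqref{eq:liminf}. This
applies, for every $t$, to the difference of two solutions of \eqref{eq:line}.
\end{proof}

\begin{remark}\label{rem:decay}
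The definition of a strong solution on $\R$ in \cite{GV} also asks that
$u(t)\to0$ as $t\to-\infty$. By \eqref{eq:hom} and \eqref{eq:liminf}, any
solution with this property coincides with ours. Our solution has the property
whenever $\inf_{t<0}v((t-1,t))>0$, in particular for $v\equiv1$. Indeed, by
H\"older's inequality and the $A_p$-condition,
\[
\|u(t)\|\le\int_{t-1}^t(\|u\|+\|u'\|)\,ds
\le C\big(\|\one_{(t-1,t)}u\|_Y+\|\one_{(t-1,t)}u'\|_Y\big)\to0.
\]
For general $v\in A_p$ this requirement has to be omitted, as we have done.
For example, take $X_0=X_1=\C$, $A(t)=A_0=\lambda=1$, $\omega=0$, $p=2$,
$v(t)=|t|^{-1/2}$ and $f=\sum_{n\ge1}\one_{(-2^n-1,-2^n)}\in Y$. Every solution
of $u'+2u=f$ satisfies $u(-2^n)-e^{-2}u(-2^n-1)=\frac12(1-e^{-2})$, so none
tends to zero at $-\infty$.
\end{remark}

\begin{remark}
The constant \eqref{eq:constant} depends on $p$ and $v$ only through
$\Rr(\mathscr J)$. The control of constants needed for the extrapolation
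arguments in \cite[Section 5]{GV} is therefore retained. The applications to
differential operators given there follow from Theorem \ref{thm:main} as
before, and we do not repeat them.
\end{remark}

\subsection{Hilbert spaces and initial values}\label{ss:initial}

Three classical facts are needed to pass from Theorem \ref{thm:main} to
Theorem \ref{thm:Hilbert}. Here $p\in(1,\infty)$.
\begin{enumerate}
\item[(i)] Let $L$ be injective on a Hilbert space, and let $-L$ generate an
analytic $C_0$-semigroup which is contractive on a sector. Then $L$ has a
bounded $H^\infty(\Sigma_\sigma)$-calculus for some $\sigma<\pi/2$
\cite[Theorem 11.13]{KW}.
\item[(ii)] The Fefferman--Stein inequality \cite{FS} states that
\[
\Big\|\Big(\sum_n(Mg_n)^2\Big)^{1/2}\Big\|_{L^p(\R)}
\le C_p\Big\|\Big(\sum_n|g_n|^2\Big)^{1/2}\Big\|_{L^p(\R)}.
\]
\item[(iii)] Let $W=W^{1,p}(\R_+;X_0)\cap L^p(\R_+;X_1)$. The map
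$w\mapsto w(0)$ is a bounded surjection from $W$ onto $X_p$
\cite[Theorem 1.8.2]{Tr}. Since left translations are contractive and strongly
continuous on $W$, it follows that $W\hookrightarrow C_b([0,\infty);X_p)$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:Hilbert}]
Replace $A_0$ by $1+A_0$ and $T(t,s)$ by $e^{t-s}T(t,s)$, so that (i) applies
to $A_0$. Put $A(t)=A_0$ outside $(0,\tau)$. Extend $T$ by
$T(t,s)=T(\hat t,\hat s)$, where $\hat t$ is the point of $[0,\tau]$ nearest to
$t$. By strong continuity on the compact triangle, $T$ is uniformly bounded.
Thus (A) and (E) hold with $\omega=0$.

Take $v\equiv1$. As $X_0$ is a Hilbert space, the Kahane--Khintchine
inequalities and Fubini's theorem show that $(\E\|\sum_nr_nf_n\|_Y^2)^{1/2}$ is
comparable to $\|(\sum_n\|f_n\|_{X_0}^2)^{1/2}\|_{L^p(\R)}$. Since
$\|J_\rho f(t)\|\le C_TM(\|f\|)(t)$, condition (R) follows from (ii).

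Use (iii) to choose $w\in W$ with $w(0)=x$ and $\|w\|_W\le C\|x\|_{X_p}$. Let
$\tilde u\in\MReg$ solve \eqref{eq:line} with $\lambda=1$ and right-hand side
$e^{-t}\one_{(0,\tau)}(f-w'-Aw)$. By Step 4 above, $\tilde u(0)=0$. Hence
$u=w+e^t\tilde u$ solves \eqref{eq:Cauchy}. The asserted regularity and
estimate follow from Theorem \ref{thm:main} and from (iii), applied to $w$ and
$\tilde u|_{\R_+}$. For uniqueness, multiply the difference of two solutions by
$e^{-t}$ and apply \eqref{eq:hom} with $a=0$.
\end{proof}

\end{document}
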